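\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sums}{\sideset{}{^{\star}}\sum}

\begin{document}
\title[Level $1/2$ for Sparse Sets of Moduli]{Bombieri-Vinogradov Type Theorems of Level $1/2$ for General Sparse Sets of Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove theorems of Bombieri-Vinogradov type in the full range $Q\le x^{1/2-\ve}$ for any set of $Q^{1/5}$ or more moduli up to $Q$, subject only to a mild condition on common divisors. For the M\"obius function the result is uniform in the residue class. For the primes it involves an average over a few classes, which can be dropped if the moduli are products of small factors from a given set. It follows that for each $k\le5$ there are infinitely many primes $p=am^k+1$ with $a\le p^{1/2+\ve}$.
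\end{abstract}
\maketitle

\section{Introduction and History}

For $(a,q)=1$ put
\[
E_\Lambda(x;q,a)=\max_{y\le x}\Big|\sum_{\substack{n\le y\\ n\equiv a\bmod q}}\Lambda(n)-\frac y{\varphi(q)}\Big|,\qquad
E_\mu(x;q,a)=\max_{y\le x}\Big|\sum_{\substack{n\le y\\ n\equiv a\bmod q}}\mu(n)\Big|,
\]
and let $g$ stand for either $\Lambda$ or $\mu$. If $S$ is a set of natural numbers up to $Q\le x^{1/2-\ve}$, the generalized Riemann hypothesis gives
\begin{equation}\label{goal}
\sum_{q\in S}q\max_{(a,q)=1}E_g(x;q,a)\ll \frac{|S|\,x}{(\log x)^A}.
\end{equation}
The Bombieri-Vinogradov theorem gives this unconditionally for dense sets, but says nothing once $|S|\le Q^{1-\delta}$.

Baier and Zhao \cite{BZ} proved an estimate of the form \eqref{goal} for the primes at level $1/2$, that is, for $Q\le x^{1/2-\ve}$. They require that $|S|\gg Q^{3/4}$, that $S$ be well distributed in short arithmetic progressions, and that few of its elements share a divisor. For the squares they reached level $4/9$ and deduced that there are infinitely many primes $p=am^2+1$ with $a\le p^{5/9+\ve}$. Matom\"aki \cite{Mat} replaced $5/9$ by $1/2$, and Merikoski \cite{Mer} was the first to go below $1/2$.

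For the values of a general polynomial, Baker \cite{Ba1} obtained level $9/20$, improving on Elliott \cite{El} and on Mikawa and Peneva \cite{MP}. In \cite{Ba2} he asks for level $1/2$ and attains it for the squares. Arbitrary sets of pairwise coprime moduli are treated at level $9/40$ in \cite{Ba3}. Lower bound sieves find primes for suitable individual moduli somewhat beyond $x^{9/20}$, see \cite{Har}, but also stop short of $x^{1/2}$.

The results at level $1/2$ rest on large sieve inequalities for the set $S$, and this limits their scope. The expected large sieve inequality is false even for the values of a polynomial, unless it is a multiple of a power of a linear polynomial \cite{BCLZ}.

We use no such inequality. In a bilinear sum over $kl\equiv a\bmod q$, the variable $k$ is confined to the classes $a\bar l$, and these form a pseudorandom set. We show that a bounded function on this set has only a limited amount of Fourier mass at the fractions $b/q$ that lie close to fractions with another given denominator. The resulting bound for the bilinear sum is just as large as the trivial one, however the fractions cluster. A saving then comes from one more multiplicative variable, which may be very short. It can be taken from the residue class, from the integer $n$ or from the modulus, and these choices lead to Theorems \ref{t1}, \ref{t2} and \ref{t3}.

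\section{Statements of Results}

Throughout, $0<\ve\le1/20$ and $A>0$ are fixed and $x$ is sufficiently large. The first two theorems concern any set $S$ of natural numbers up to $Q$ for which
\begin{equation}\label{size}
Q\le x^{1/2-\ve},\qquad |S|\ge Qx^{-2/5+\ve},
\end{equation}
and, for some fixed $\kappa>0$,
\begin{equation}\label{div}
|\{q\in S: d\mid q\}|\ll |S|\,d^{-\kappa}\qquad\text{for all }d\ge1 .
\end{equation}
If $Q\le x^{1/2-\ve}$ and $|S|\gg Q^{1/5}$, then \eqref{size} holds with $\ve/2$ in place of $\ve$. A condition of the type \eqref{div} also appears in \cite{BZ}. It serves to control the characters of small conductor. Implied constants may depend on $\ve$, $A$ and the constants in \eqref{div}, and are ineffective. We set
\[
\cL=(\log x)\max_{q\in S}\tau(q)=x^{o(1)} .
\]

For $H,T\ge1$ and a function $F$ on the reduced classes modulo $q$, define
\[
[F]_{H,T}=\max_{(a,q)=1}\ \max_{\cH}\ \max_{\pm}\ \frac1H\sum_{h\in\cH}|F(ah^{\pm1})| ,
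\]
where $\cH$ runs over the sets of at most $H$ pairwise coprime integers in $[1,T]$ that are prime to $q$. This is a norm, it is invariant under multiplication of the argument by a reduced class, and $[F]_{H,T}\le[F]_{1,T}=\max|F|$. If $H$ is an integer and $[F]_{H,T}<\lambda$, then for each $a$ and each sign there are fewer than $H$ primes $h\le T$, $h\nmid q$, with $|F(ah^{\pm1})|\ge\lambda$.

\begin{theorem}\label{t1}
There is a constant $B=B(A)$ with the following property. If $S$ satisfies \eqref{size} and \eqref{div}, $H\ge\cL^B$ and $T=x^{\ve/50}$, then for $g=\Lambda$ and for $g=\mu$ we have
\begin{equation}\label{e1}
\sum_{q\in S}q\,[E_g(x;q,\cdot)]_{H,T}\ll\frac{|S|\,x}{(\log x)^A}.
\end{equation}
\end{theorem}

For the M\"obius function the average over $h$ can be removed, at the price of a smaller saving.

\begin{theorem}\label{t2}
If $S$ satisfies \eqref{size} and \eqref{div}, then
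\begin{equation}\label{e2}
\sum_{q\in S}q\max_{(a,q)=1}E_\mu(x;q,a)\ll |S|\,x\,\frac{\log\cL}{\log x}.
\end{equation}
\end{theorem}

The last factor is always $O(1/\log\log x)$. We single out two special cases.

\begin{corollary}\label{c1}
Let $f\in\Z[X]$ have degree $k\ge2$ and positive leading coefficient. Put $\theta=1/2$ if $k\le5$ and $\theta=2k/(5k-5)$ otherwise. Let $S$ consist of the values $f(n)$, $n\ge1$, in $[1,Q]$, where $Q\le x^{\theta-\ve}$. Then \eqref{e2} holds with $\cL$ replaced by $\log x$, and \eqref{e1} holds with $T=x^{\ve/150}$ and $H\ge(\log x)^B$. Here $B$ and the implied constants may depend on $f$.
\end{corollary}

\begin{corollary}\label{c2}
There is a constant $B=B(A)$ such that, for all but $O(x^{1/10})$ primes $q\le x^{1/2-\ve}$, every reduced class $a\bmod q$ has the following properties.
\begin{enumerate}
\item[(i)] $E_\mu(x;q,a)\ll x\log\log x/(q\log x)$.
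\item[(ii)] $E_\Lambda(x;q,ah)\le x/(q(\log x)^A)$ for all but $(\log x)^B$ primes $h\le x^{\ve/50}$.
\item[(iii)] The class contains a product of two primes $p_1\le(\log x)^B$ and $p_2\le x$.
\end{enumerate}
\end{corollary}

If the moduli are built from small factors, we obtain \eqref{goal} itself for the primes.

\begin{theorem}\label{t3}
Fix an integer $s\ge10/\ve$ and suppose that $Z^s\le x^{1/2-\ve}$. Let $\cG$ be any set of at least $Z^{1/5-\ve}$ pairwise coprime integers in $[2,Z]$, and let $S$ be the set of products of $s$ distinct elements of $\cG$. Then
\[
\sum_{q\in S}q\max_{(a,q)=1}E_\Lambda(x;q,a)\ll_{\ve,s,A}\frac{|S|\,x}{(\log x)^A}.
\]
\end{theorem}

This gives, for cubes, fourth powers and fifth powers, the exponent that follows from the generalized Riemann hypothesis. The case $k=2$ is due to Matom\"aki \cite{Mat}.

\begin{theorem}\label{t4}
Let $2\le k\le5$. There are infinitely many primes $p=am^k+1$ with $a\le p^{1/2+\ve}$.
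\end{theorem}

We do not obtain \eqref{goal} for every set satisfying \eqref{size} and \eqref{div}. The obstacle is described in the last section.

\section{Preliminary Lemmas}

We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from a real number $t$ to $\Z$, and $\bar l$ for an inverse of $l$ to the modulus in question. A star restricts a sum to primitive characters. The letter $C$ denotes an absolute constant, not always the same.

\begin{lemma}[Weil's bound]\label{weil}
We have
\[
\Big|\sum_{\substack{y\bmod q\\(y,q)=1}}e\Big(\frac{my+n\bar y}q\Big)\Big|\le\tau(q)(m,n,q)^{1/2}q^{1/2}.
\]
\end{lemma}
\begin{proof} See \cite[Corollary 11.12]{IK}.\end{proof}

\begin{lemma}\label{mean}
For complex $a_n$ and $T_0\ge2$ we have
\begin{align}
\sum_{r\le R}\ \sums_{\chi\bmod r}\Big|\sum_{n\le N}a_n\chi(n)\Big|^2&\ll(R^2+N)\sum_{n\le N}|a_n|^2,\label{ls}\\
\sum_{\chi\bmod r}\int_{-T_0}^{T_0}\Big|\sum_{n\le N}a_n\chi(n)n^{-it}\Big|^2dt&\ll(rT_0+N)\sum_{n\le N}|a_n|^2,\label{mv}\\
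\sums_{\chi\bmod r}\int_{-T_0}^{T_0}|L(\tfrac12+it,\chi)|^4dt&\ll rT_0(\log rT_0)^4.\label{four}
\end{align}
\end{lemma}
\begin{proof} See \cite[Theorem 7.13]{IK} and \cite[Theorems 6.4 and 10.1]{Mo}.\end{proof}

\begin{lemma}\label{sw}
Uniformly for $(a,q)=1$ we have $E_g(x;q,a)\ll x(\log x)^{-A}$. If also $q\le x^{2/3}$ and $j\ge1$ is fixed, then
\[
\sum_{\substack{n\le x\\ n\equiv a\bmod q}}\tau(n)^j\ll\frac x{\varphi(q)}(\log x)^{2^j}.
\]
\end{lemma}
\begin{proof} The first bound is the Siegel-Walfisz theorem \cite[Corollary 5.29]{IK}. The second is a case of Shiu's theorem \cite{Sh}.\end{proof}

We next pass to primitive characters. Let $\rho_r(n)=\sum^\star_{\chi\bmod r}\chi(n)$. For $(n,r)=1$ this equals $\sum_{d\mid(r,n-1)}\mu(r/d)\varphi(d)$, so
\begin{equation}\label{rho}
|\rho_r(n)|\le\sum_{d\mid(r,n-1)}\varphi(d),\qquad \sum_{n\bmod r}|\rho_r(n)|\le r\tau(r).
\end{equation}
Put $P_g(x;1,a)=E_g(x;1,1)$ and
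\[
P_g(x;r,a)=\max_{y\le x}\Big|\sum_{n\le y}g(n)\rho_r(n\bar a)\Big|\qquad(r>1,\ (a,r)=1).
\]
By \eqref{rho}, for all $X\ge1$,
\begin{equation}\label{triv}
P_g(X;r,a)\ll\tau(r)(X+r)\log 2X .
\end{equation}

\begin{lemma}\label{prim}
If $q\le x^{1/2}$ and $(a,q)=1$, then
\[
\varphi(q)E_g(x;q,a)\le\sum_{d\le x^{\ve/2}}\ \sum_{\substack{r\mid q\\(r,d)=1}}P_g(x/d;r,a\bar d)+O(x^{1-\ve/3}).
\]
For $g=\Lambda$ the terms with $d>1$ may be omitted.
\end{lemma}
\begin{proof}
We have $\varphi(q)1_{n\equiv a\bmod q}=1_{(n,q)=1}\sum_{r\mid q}\rho_r(n\bar a)$. For $g=\Lambda$ the condition $(n,q)=1$ can be dropped with an error $O(q\log^2x)$. For $g=\mu$ we use
\[
\mu(n)1_{(n,q)=1}=\sum_{d\mid n,\ d\mid q^\infty}\mu(n/d).
\]
There are $x^{o(1)}$ integers $d\le x$ with $d\mid q^\infty$, and we apply \eqref{triv} to those exceeding $x^{\ve/2}$.
\end{proof}

The following use of Heath-Brown's identity \cite{HB1}, with the range $[2/5,3/5]$, is essentially that of \cite{Ba1,Ba2}.

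\begin{lemma}\label{dec}
There are $O((\log x)^{20})$ quadruples $(K,L,\alpha,\beta)$, depending only on $x$ and $g$, with
\[
x^{1/2}\le Y:=KL\ll x,\qquad Y^{2/5}\le L\le K,\qquad |\alpha_n|,|\beta_n|\le\tau(n)^{20},
\]
such that for $1<r\le x^{1/2}$ and $(a,r)=1$ we have
\begin{equation}\label{deceq}
P_g(x;r,a)\ll x^{3/4+o(1)}r^{1/2}+(\log x)\sum_{(K,L,\alpha,\beta)}\Big(\frac xY\Big)^{1/2}\int_{-x^2}^{x^2}\frac{|\Sigma_t(r,a)|}{1+|t|}\,dt,
\end{equation}
where
\[
\Sigma_t(r,a)=\sum_{k\le K}\sum_{l\le L}\alpha_k\beta_l(kl)^{-it}\rho_r(kl\bar a).
\]
\end{lemma}
\begin{proof}
Let $M(s)=\sum_{n\le x^{1/10}}\mu(n)n^{-s}$. The coefficients of $(1-\zeta M)^{10}$ vanish for $n\le x$. In this range, therefore, $1/\zeta$ has the same coefficients as $\sum_{j=1}^{10}(-1)^{j-1}\binom{10}j\zeta^{j-1}M^j$. For $g=\Lambda$ we multiply by $-\zeta'$.

After a dyadic subdivision, $g$ is on $[1,x]$ a linear combination, with bounded coefficients, of $O((\log x)^{20})$ convolutions $g_1*\dots*g_m$ with $m\le20$. Here $g_i$ is supported on $(N_i/2,N_i]$, $N_1\ge N_2\ge\dots\ge1$, and $Y=N_1\cdots N_m\le2^{20}x$. One factor may be a logarithm, and the others are bounded by $1$. If $N_i>2x^{1/10}$, then $g_i(n)$ is $1$ or $\log n$ on the whole interval, and we call it smooth.

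Let $F(s,\chi)$ be the Dirichlet polynomial of one convolution, twisted by $\chi$. We may take $y$ to be half an odd integer. By Perron's formula the convolution contributes
\begin{equation}\label{perron}
\ll 1+x^{1/2}\int_{-x^2}^{x^2}\Big|\sums_{\chi\bmod r}\bar\chi(a)F(\tfrac12+it,\chi)\Big|\frac{dt}{1+|t|}.
\end{equation}
If $Y\ge32x^{1/2}$ and some subproduct of the $N_i$ lies in $[Y^{2/5},Y^{3/5}]$, we group the factors accordingly and obtain a term of the sum in \eqref{deceq}.

In every other case $F=F_0F_1F_2$, where $F_0$ has length $O(x^{1/2})$ and each of $F_1,F_2$ is either $1$ or a single smooth factor. This is clear if $Y<32x^{1/2}$. Otherwise $N_1N_2>Y^{3/5}$, since $N_1N_2<Y^{2/5}$ would give $N_i<Y^{1/5}$ for $i\ge2$, and some product $N_1\cdots N_i$ would lie in $[Y^{2/5},Y^{3/5}]$. If $N_2>Y^{1/5}$, then $g_1$ and $g_2$ are smooth. If not, then $N_1>Y^{2/5}$, hence $N_1>Y^{3/5}$, and $g_1$ is smooth.

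For a smooth factor and $|t|\le x^2$, Perron's formula, a shift of the contour and partial summation give
\[
F_j(\tfrac12+it,\chi)\ll(\log x)\Big(1+\int_{-x^{10}}^{x^{10}}\frac{|L(\frac12+it+iu,\chi)|}{1+|u|}\,du\Big).
\]
No pole is crossed, as $r>1$. Thus \eqref{four} holds for $F_j$ and $2\le T_0\le x^2$, with $rT_0x^{o(1)}$ on the right. By H\"older's inequality and \eqref{mv},
\[
\sums_{\chi\bmod r}\int_{-T_0}^{T_0}|F(\tfrac12+it,\chi)|\,dt\ll x^{o(1)}(rT_0+x^{1/2})^{1/2}(rT_0)^{1/2}\ll x^{1/4+o(1)}r^{1/2}T_0 .
\]
Hence \eqref{perron} is $O(x^{3/4+o(1)}r^{1/2})$.
\end{proof}

\begin{lemma}\label{small}
If $S$ satisfies \eqref{div}, then
\[
\sum_{q\in S}\ \sum_{\substack{r\mid q\\ r\le x^{1/10}}}\max_{(a,r)=1}P_g(x;r,a)\ll\frac{|S|\,x}{(\log x)^A}.
\]
\end{lemma}
\begin{proof}
The left side is $\ll|S|\sum_{r\le x^{1/10}}r^{-\kappa}\max_aP_g(x;r,a)$. In Lemma~\ref{dec} we have $K\ge L\ge x^{1/5}$, so Cauchy's inequality and \eqref{ls} give
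\[
\sum_{1<r\le x^{1/10}}\max_aP_g(x;r,a)\ll x(\log x)^C .
\]
This disposes of $r>(\log x)^{(A+C)/\kappa}$. For smaller $r$ we apply Lemma~\ref{sw}, noting that $\rho_r$ has mean zero when $r>1$.
\end{proof}

\section{A Restriction Estimate for Modular Inverses}

We begin with a complete sum of a familiar type; compare \cite{FI}. A proof is included because we need all moduli and all shifts.

\begin{lemma}\label{complete}
For all integers $u,v,\lambda$ we have
\[
\Big|\sum_{\substack{y\bmod q\\(y(y+\lambda),q)=1}}e\Big(\frac{u\,\overline{(y+\lambda)}-v\bar y}q\Big)\Big|\le\tau(q)^2q^{1/2}(u,q)(u-v,q).
\]
\end{lemma}
\begin{proof}
The Chinese remainder theorem multiplies $u$ and $v$ by a common unit in each local factor, so we may assume that $q=p^n$. Let $(\lambda,q)=p^j$. If $j=n$, we have a Ramanujan sum, which is bounded by $(u-v,q)$.

Suppose that $j<n$ and write $\lambda=p^j\lambda_0$. With $l=\bar y$ and $z=1+\lambda l$, the summand is $e(l(u\bar z-v)/p^n)$. The substitution $l\to l+p^{n-j}$ preserves the range of summation and the class of $z$ modulo $p^n$. It multiplies each term by $e((u-v)/p^j)$. So the sum vanishes unless $p^j\mid u-v$.

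The variable $z$ runs over the units modulo $p^{n+j}$ with $z\equiv1\bmod p^j$ and $z\not\equiv1\bmod p^{j+1}$, and the summand equals
\[
e\big(\bar\lambda_0(u+v-u\bar z-vz)/p^{n+j}\big).
\]
The indicator function of each of the two congruences is an average of additive characters modulo $p^{n+j}$, evaluated at $z-1$. By Lemma~\ref{weil} the sum is bounded by
\[
2(n+j+1)p^{(n+j)/2}(u,p^{n+j})^{1/2}\le4n\,p^{n/2}p^j(u,p^n)^{1/2}.
\]
It remains to note that $4n\le(n+1)^2$ and $p^j\le(u-v,p^n)$.
\end{proof}

We shall use the Fej\'er kernel and its Fourier transform in the form
\[
\Phi(t)=\Big(\frac{\sin(\pi t/2)}t\Big)^2,\qquad \hat\Phi(\xi)=\frac{\pi^2}2\max(0,1-2|\xi|).
\]
Note that $\Phi\ge1$ on $[-1,1]$, that $0\le\hat\Phi<5$, and that $\hat\Phi\ge1$ on $[-1/4,1/4]$. For functions on $\Z/q\Z$ we put
\[
\langle f_1,f_2\rangle=\frac1q\sum_{y\bmod q}f_1(y)\overline{f_2(y)},\qquad \hat f(b)=\frac1q\sum_{y\bmod q}f(y)e\Big(-\frac{by}q\Big),
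\]
so that $\|f\|_2^2=\langle f,f\rangle=\sum_b|\hat f(b)|^2$.

For the rest of this section fix an integer $c$ and real numbers $L\ge1$ and $J$ with $1\le J\le q/(c,q)$. Set
\[
U=1+\frac qL,\qquad V=\tau(q)^4\Big(\frac UJ+\frac{U^2}{q^{1/2}}\Big).
\]
We weight the inverses of the integers up to $L$ by
\[
\nu(y)=\frac qL\sum_{\substack{l\in\Z\\ ly\equiv1\bmod q}}\Phi\Big(\frac lL\Big).
\]
Let $\sigma_u(y)=e(u\bar y/q)$ if $(y,q)=1$, and $\sigma_u(y)=0$ otherwise. Poisson summation gives
\begin{equation}\label{nu}
\langle\nu,1\rangle\le5,\qquad \nu=\hat\Phi(0)\sigma_0+\nu_1\le5+\nu_1,\qquad \nu_1=\sum_{0<|u|\le U}\hat\Phi\Big(\frac{uL}q\Big)\sigma_u .
\end{equation}

\begin{lemma}\label{var}
For every real $\theta$ we have
\[
\sum_{\substack{b\bmod q\\ \|bc/q-\theta\|\le1/J}}|\hat\nu_1(b)|^2\ll V .
\]
\end{lemma}
\begin{proof}
The function
\[
\Psi(\xi)=\sum_{n\in\Z}\Phi(J(\xi-\theta+n))=\frac1J\sum_{|j|<J}\hat\Phi\Big(\frac jJ\Big)e(j(\xi-\theta))
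\]
is nonnegative, and is at least $1$ when $\|\xi-\theta\|\le1/J$. Our sum is therefore
\[
\ll\sum_{0<|u|,|v|\le U}|I(u,v)|,\qquad I(u,v)=\sum_{b\bmod q}\Psi(bc/q)\hat\sigma_u(b)\overline{\hat\sigma_v(b)} .
\]
Since $J\le q/(c,q)$, the only $j$ with $|j|<J$ and $q\mid jc$ is $j=0$. Hence $\sum_b\Psi(bc/q)\ll q/J$, and Lemma~\ref{weil} gives $I(u,u)\ll\tau(q)^2(u,q)/J$. For $u\ne v$ we use Lemma~\ref{complete} to get
\begin{align*}
I(u,v)&=\frac1J\sum_{|j|<J}\hat\Phi\Big(\frac jJ\Big)e(-j\theta)\,\langle\sigma_u(\cdot+jc),\sigma_v\rangle\\
&\ll\tau(q)^2q^{-1/2}(u,q)(u-v,q).
\end{align*}
The lemma follows from $\sum_{1\le u\le N}(u,q)\le N\tau(q)$.
\end{proof}

The next lemma is our main tool. Its bound does not grow with the number of arcs, and a single frequency can contribute about as much. The idea of deducing such a bound from a pseudorandom majorant is that of Green \cite{Gr}. The truncation in the proof is a simple form of the densification of Conlon, Fox and Y.~Zhao \cite{CFZ}.

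\begin{lemma}\label{restr}
Let $\Omega\subset\mathbb R/\Z$ be a union of at most $N$ arcs of length at most $2/J$, where $N\ge1$ and $N^6V\le1$. If $|\beta_l|\le1$, then
\[
\sum_{\substack{b\bmod q\\ bc/q\in\Omega}}\Big|\sum_{\substack{l\le L\\(l,q)=1}}\beta_l\,e\Big(-\frac{b\bar l}q\Big)\Big|^2\ll L^2,
\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $\Theta$ be a maximal subset of $\Omega$ whose points are at least $1/(4J)$ apart. Then $|\Theta|\ll N$. Put
\[
m(\xi)=\sum_{\theta\in\Theta}\sum_{n\in\Z}\hat\Phi(J(\xi-\theta+n))=\sum_{j\in\Z}m_je(j\xi),\qquad m_j=\frac1J\Phi\Big(\frac jJ\Big)\sum_{\theta\in\Theta}e(-j\theta).
\]
We have $0\le m\ll1$ everywhere and $m\ge1$ on $\Omega$, and $m$ is supported within $1/(2J)$ of $\Theta$.

The operator $\cM f(y)=\sum_jm_jf(y+jc)$ multiplies $\hat f(b)$ by $m(bc/q)$. It is therefore self-adjoint, with norm $O(1)$. Let $\cM_0$ be the same operator for $\Theta=\{0\}$. Its coefficients are nonnegative with sum $\hat\Phi(0)<5$, and $|\cM f|\le|\Theta|\,\cM_0|f|$. By Lemma~\ref{var}, $\|\cM_0\nu_1\|_2\ll V^{1/2}$.

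Now take
\[
f(y)=\frac qL\sum_{\substack{l\le L\\ ly\equiv1\bmod q}}\beta_l,\qquad F=\cM f .
\]
The inner sum in the lemma is $L\hat f(b)$, so it is enough to prove $\|F\|_2\ll1$. Since $|f|\le\nu$, we see from \eqref{nu} that
\[
|F|\le|\Theta|\,(25+|\cM_0\nu_1|).
\]
Let $F_1$ have the same argument as $F$ and modulus $\min(|F|,25|\Theta|)$. Then $\|F-F_1\|_2\ll NV^{1/2}\le1$, and it remains to bound $\Gamma=\|F_1\|_2$.

Put $G=\cM F_1$. Then $\|G\|_2\ll\Gamma$ and $\max|G|\ll N^2$. By Cauchy's inequality and \eqref{nu},
\[
\Gamma^4\le\langle F,F_1\rangle^2=\langle f,G\rangle^2\le5\langle\nu,|G|^2\rangle\le25\|G\|_2^2+5\langle\nu_1,|G|^2\rangle .
\]
The Fourier transform of $|G|^2$ is supported on those $b$ for which $bc/q$ lies within $1/J$ of a difference of two points of $\Theta$. Parseval's identity and Lemma~\ref{var} thus give
\[
\langle\nu_1,|G|^2\rangle\ll(N^2V)^{1/2}\,\|G\|_2\max|G|\ll N^3V^{1/2}\Gamma\le\Gamma .
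\]
Hence $\Gamma^4\ll\Gamma^2+\Gamma$, and so $\Gamma\ll1$.
\end{proof}

\section{Bilinear Forms with Sparse Sets of Moduli}

In this section $R,T\ge1$, and $\cR$ is any nonempty set of integers in $(R,2R]$. We treat two situations together:
\begin{enumerate}
\item[(I)] $H\ge1$ is arbitrary and $\cD=\cR$;
\item[(II)] $H=1$, and $\cD$ is a finite set such that every $r\in\cR$ is a product $dt$ of natural numbers with $d\in\cD$ and $t\le T$.
\end{enumerate}
We fix a representation $r=dt$ for each $r\in\cR$, taking $t=1$ in case (I).

\begin{lemma}\label{bil}
Let $K,L\ge1$, and put $\tau_0=\max_{r\in\cR}\tau(r)$, $U=1+2R/L$ and $J=K/(2RT)$. Suppose that
\begin{equation}\label{cond}
T^{12}\tau_0^4\Big(\frac UJ+\frac{U^2}{R^{1/2}}\Big)\le\frac12 .
\end{equation}
Let $\Sigma(r,a)=\sum_{k\le K}\sum_{l\le L}\alpha_k\beta_l\rho_r(kl\bar a)$, where $|\beta_l|\le1$. Then, in cases \textup{(I)} and \textup{(II)},
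\[
\Big(\sum_{r\in\cR}[\Sigma(r,\cdot)]_{H,T}\Big)^2\ll\tau_0^2(\log2R)\,KL^2|\cR|\Big(U+\frac{|\cD|}H\Big)\sum_{k\le K}|\alpha_k|^2 .
\]
\end{lemma}
\begin{proof}
Note that \eqref{cond} implies $J\ge2T$. For each $r$ choose $a_r$, $\cH_r$ and a sign that attain the maximum in $[\Sigma(r,\cdot)]_{H,T}$. In case (II) we take $\cH_r=\{1\}$. With suitable $\gamma_{r,h}$ of modulus $1$, the sum over $r$ equals $\sum_{k\le K}\alpha_k\sum_rf_r(k)$, where
\[
f_r(k)=\frac1H\sum_{h\in\cH_r}\gamma_{r,h}\sum_{l\le L}\beta_l\,\rho_r\big(kl\,\overline{a_rh^{\pm1}}\big).
\]
This is a linear combination of primitive characters modulo $r$, so $\hat f_r(b)=0$ unless $(b,r)=1$. By orthogonality,
\begin{equation}\label{diag}
\sum_{b\bmod r}|\hat f_r(b)|^2\le\sum_{\chi\bmod r}\Big|\sum_{l\le L}\beta_l\chi(l)\Big|^2\le(r+L)L\le UL^2 .
\end{equation}
By Cauchy's inequality it suffices to estimate
\begin{equation}\label{disp}
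\sum_{k\in\Z}\Phi\Big(\frac kK\Big)\Big|\sum_{r\in\cR}f_r(k)\Big|^2\ll K\sum_{r\in\cR}\ \sum_{b\bmod r}|\hat f_r(b)|^2\,\mathcal N(b/r).
\end{equation}
Here $\mathcal N(\xi)$ counts the reduced fractions $b'/r'\bmod1$ with $r'\in\cR$ and $\|\xi-b'/r'\|\le1/(2K)$. To obtain \eqref{disp}, expand each $f_r$ in additive characters, apply Poisson summation in $k$, and use $2|zz'|\le|z|^2+|z'|^2$.

Distinct fractions whose denominators $dt,dt'\in\cR$ belong to the same $d$ are at least $1/(dtt')\ge J/K>1/K$ apart. So each $d\in\cD$ contributes at most one fraction to $\mathcal N(b/r)$. If this fraction is not $b/r$ itself, then
\begin{equation}\label{near}
0<\Big\|\frac{bdt}r\Big\|\le\frac RK=\frac1{2JT}.
\end{equation}
Let $\cY=\cY(r,d)$ be the set of $b\bmod r$ that satisfy \eqref{near} for some $t\le T$, where only $t=1$ is allowed in case (I). In view of \eqref{diag} and \eqref{disp}, the lemma will follow from
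\begin{equation}\label{claim}
\sum_{b\in\cY}|\hat f_r(b)|^2\ll\tau_0^2L^2H^{-1}\log2R .
\end{equation}
We may assume that $\cY$ is not empty. Then \eqref{near} shows that $r/(d,r)\ge J$.

Let $w(b)=\sum_{l\le L,\,(l,r)=1}\beta_le(-b\bar l/r)$. The substitution $v=kl\,\overline{a_rh^{\pm1}}$ gives
\[
\hat f_r(b)=\frac1{rH}\sum_{v\bmod r}\rho_r(v)\sum_{h\in\cH_r}\gamma_{r,h}\,w(va_rbh^{\pm1}).
\]
By \eqref{rho} and Minkowski's inequality, \eqref{claim} follows if we show for every reduced class $a$ that
\begin{equation}\label{claim2}
\sum_{b\in\cY}\Big(\sum_{h\in\cH_r}|w(abh^{\pm1})|\Big)^2\ll HL^2\log2R .
\end{equation}
Let $\mathfrak M$ be the set of $b\bmod r$ for which $bd/r$ lies within $1/J$ of a fraction with denominator at most $T$. By \eqref{cond} we can apply Lemma~\ref{restr} with $q=r$, $c=\bar ad$ and $N=T^2$. This gives
\begin{equation}\label{major}
\sum_{b\in\mathfrak M}|w(ab)|^2\ll L^2 .
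\end{equation}
Since $\cY\subset\mathfrak M$, this settles case (II).

In case (I), for each $b\in\cY$ there is an integer $y=y(b)$ with
\[
bd\equiv y\bmod r,\qquad 0<|y|\le\frac r{2JT}.
\]
We shall use the fact that a nonzero integer of size at most $r$ has a factor greater than $1$ in common with only $O(\log2R)$ elements of $\cH_r$.

Take first the plus sign, and let $b_1=bh$. The absolutely least residue of $b_1d$ modulo $r$ is $hy$. Hence $b_1\in\mathfrak M$, and $h$ divides a nonzero integer determined by $b_1$. So each $b_1$ arises from $O(\log2R)$ pairs $(b,h)$, and \eqref{claim2} follows from Cauchy's inequality and \eqref{major}.

Now take the minus sign, and let $b_1=b\bar h$. Then $hb_1d=y+mr$ for some integer $m$, so
\[
\frac{b_1d}r=\frac mh+\frac y{hr},
\]
and again $b_1\in\mathfrak M$. If $(h,y)=1$, then $(h,m)=1$. Distinct fractions with denominators at most $T$ differ by at least $T^{-2}>1/(JT)$. Thus $b_1$ determines $h$, and hence $b$. By Cauchy's inequality and \eqref{major}, the pairs with $(h,y)=1$ contribute $O(HL^2)$ to \eqref{claim2}. For each $b$ there remain $O(\log2R)$ values of $h$, and these contribute
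\[
\ll(\log2R)\sum_{h\in\cH_r}\sum_{b\in\cY}|w(ab\bar h)|^2\ll HL^2\log2R .
\]
This proves \eqref{claim2}.
\end{proof}

\begin{lemma}\label{large}
Let $x^{1/10}\le R\le x^{1/2-\ve}$ and $T\le x^{\ve/20}$, and suppose that $\tau(r)\log x\le\cL$ for all $r\in\cR$. Then, in cases \textup{(I)} and \textup{(II)},
\[
\sum_{r\in\cR}[P_g(x;r,\cdot)]_{H,T}\ll x|\cR|\cL^{C_0}\Delta^{1/4},\qquad
\Delta=\frac{1+Rx^{-2/5}+|\cD|/H}{|\cR|}+x^{-\ve/2},
\]
where $C_0>0$ is an absolute constant.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{dec}. The first term in \eqref{deceq} is $O(x^{1-\ve/2+o(1)})$. By \eqref{rho} we always have $\Sigma_t(r,a)\ll Yx^{o(1)}$, so the quadruples with $Y<x^{1-\ve/2}$ contribute $O(x^{1-\ve/4+o(1)})$ for each $r$. Both amounts are acceptable.

Suppose that $Y\ge x^{1-\ve/2}$. Then $R\le Y^{1/2}$, and in the notation of Lemma~\ref{bil},
\[
\frac UJ\ll T\Big(\frac RK+\frac{R^2}Y\Big)\ll Tx^{-3\ve/4},\qquad
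\frac{U^2}{R^{1/2}}\ll\frac1{R^{1/2}}+\frac{R^{3/2}}{Y^{4/5}}\ll x^{-1/21}.
\]
As $T\le x^{\ve/20}$, $\ve\le1/20$ and $\tau_0=x^{o(1)}$, condition \eqref{cond} holds.

Let $W=\Delta^{-1/4}$. If $|\beta_l|>W$, then $|\beta_l|\le\tau(l)^{40}/W$. By \eqref{rho} and Lemma~\ref{sw}, these $l$ contribute to $\Sigma_t(r,a)$ at most
\[
\frac1W\sum_{d\mid r}\varphi(d)\sum_{\substack{n\le Y\\ n\equiv a\bmod d}}\tau(n)^{61}\ll\frac{Y\cL^C}W .
\]
To the other $l$ we apply Lemma~\ref{bil}, with the coefficients $\alpha_kk^{-it}$ and $\beta_ll^{-it}/W$. Since $UY/x\ll1+Rx^{-2/5}$, we obtain
\[
\Big(\frac xY\Big)^{1/2}\sum_{r\in\cR}[\Sigma_t(r,\cdot)]_{H,T}\ll x|\cR|\cL^C\big(W\Delta^{1/2}+W^{-1}\big)\ll x|\cR|\cL^C\Delta^{1/4},
\]
uniformly in $t$. We now integrate over $t$ and sum over the quadruples.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

By Lemma~\ref{prim} and the bound $q/\varphi(q)\ll\log x$, it is enough to show that
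\begin{equation}\label{want}
\sum_{q\in S}\sum_{r\mid q}[P_g(X;r,\cdot)]_{H,T}\ll\frac{|S|\,X}{(\log x)^{A+2}}\qquad(x^{1-\ve/2}\le X\le x).
\end{equation}
Lemma~\ref{small} covers the terms with $r\le X^{1/10}$. Call $r>X^{1/10}$ bad if it divides an element of $S$ and
\[
[P_g(X;r,\cdot)]_{H,T}>X\cL^{-A-2}.
\]
The remaining $r$ contribute at most $\tau(q)X\cL^{-A-2}\le X(\log x)^{-A-2}$ for each $q$.

Let $X^{1/10}\le R\le Q$, and let $\cR$ be the set of bad $r\in(R,2R]$, which we may assume to be nonempty. We have $Q\le X^{1/2-\ve/2}$ and $T\le X^{\ve/40}$. So case (I) of Lemma~\ref{large} applies with $X$ and $\ve/2$ in place of $x$ and $\ve$, and gives
\[
\cL^{-4(A+C_0+2)}\ll\frac{1+RX^{-2/5}}{|\cR|}+\frac1H+X^{-\ve/4}.
\]
Take $B=4(A+C_0+2)+1$. The last two terms are then negligible, and therefore
\[
|\cR|\ll x^{o(1)}(1+RX^{-2/5}).
\]
Each $r\in\cR$ divides $O(\min(|S|R^{-\kappa},Q/R))$ elements of $S$. Summing over dyadic values of $R$ and using \eqref{size}, we find that the number of pairs $(q,r)$ in \eqref{want} with $r$ bad is
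\[
\ll x^{o(1)}\big(|S|X^{-\kappa/10}+QX^{-2/5}\big)\ll|S|\,x^{o(1)}\big(X^{-\kappa/10}+x^{-4\ve/5}\big).
\]
By \eqref{triv} each pair contributes $O(X^{1+o(1)})$. This proves \eqref{want} and the theorem.

\section{Proof of Theorem~\ref{t2}}

We take the short variable from the small prime factors of $n$. This device is familiar from the work of Matom\"aki and Radziwi\l\l\ \cite{MR} and of Matom\"aki and Ter\"av\"ainen \cite{MT}.

Let $B=B(3)\ge3$ be as in Theorem~\ref{t1}, and put $z=\cL^B$ and $D=x^{\ve/300}$. For $q\in S$ let $\Pi$ be the product of the primes in $(z,D^{1/10}]$ that do not divide $q$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK} provides weights $\lambda_d$, supported on the divisors $d\le D$ of $\Pi$, such that $\lambda_1=1$, $|\lambda_d|\le1$ and
\[
\omega(n):=\sum_{d\mid n}\lambda_d\ge0,\qquad \sum_d\frac{\lambda_d}d\ll\prod_{p\mid\Pi}\Big(1-\frac1p\Big)\ll\frac{\log\cL}{\log x}.
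\]
In the last step we used that $q$ has fewer than $z$ prime factors. For $y\le x$ we have
\begin{equation}\label{split}
\sum_{\substack{n\le y\\ n\equiv a\bmod q}}\mu(n)=\sum_{\substack{n\le y\\ n\equiv a\bmod q}}\mu(n)\omega(n)-\sum_{d>1}\lambda_d\sum_{\substack{n\le y/d\\ n\equiv a\bar d\bmod q}}\mu(dn).
\end{equation}
The first sum on the right is bounded by
\[
\frac xq\sum_d\frac{\lambda_d}d+O(D)\ll\frac xq\cdot\frac{\log\cL}{\log x}.
\]
In the second, $\mu(dn)=\mu(d)\mu(n)$ unless a prime $p\mid d$ divides $n$. Making this replacement causes an error
\[
\ll\sum_{\substack{d\le D\\ d\mid\Pi}}\sum_{p\mid d}\Big(\frac x{qdp}+1\Big)\ll\frac{x\log^2x}{qz}+D\log x\ll\frac x{q\log x}.
\]
Each $d>1$ can be written as $mp$ with a prime $p>z$. The rest of \eqref{split} is therefore at most
\[
\sum_{m\le D}\sum_P2P\,\big[E_\mu(x/(mP);q,\cdot)\big]_{2P,2P},
\]
where $P$ runs over the numbers $2^jz\le D$, $j\ge0$.

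With $X=x/(mP)$ we have $X\ge x^{1-\ve/150}$ and $\cL^B\le2P\le X^{\ve/100}$. Also, \eqref{size} holds with $X$ and $\ve/2$ in place of $x$ and $\ve$. We multiply by $q$, sum over $q\in S$ and apply Theorem~\ref{t1}. The result is
\[
\ll\sum_{m\le D}\sum_P\frac{|S|\,x}{m(\log x)^3}\ll\frac{|S|\,x}{\log x},
\]
which proves the theorem.

\section{Proofs of Corollaries~\ref{c1} and~\ref{c2}}

In Corollary~\ref{c1} we may assume that $S$ is not empty. Then $|S|\asymp Q^{1/k}$, and \eqref{size} holds with $\ve/3$ in place of $\ve$, even after half of $S$ is removed.

Let $f_0$ be the leading coefficient of $f$. If $d$ divides $f(n_0),\dots,f(n_k)$, where $n_0<\dots<n_k$, then Lagrange's interpolation formula shows that $d\mid f_0\prod_{i<j}(n_j-n_i)$. Hence $n_k-n_0\gg d^{\kappa}$ with $\kappa=2/(k^2+k)$. For $d\le Q$, the number of multiples of $d$ in $S$ is thus $\ll1+|S|d^{-\kappa}\ll|S|d^{-\kappa}$. This is \eqref{div}.

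By van der Corput's bound \cite{vdC} we have $\sum_{q\in S}\tau(q)\ll|S|(\log x)^{C_f}$ for some $C_f$. Since $qE_g(x;q,a)\ll x\log x$, the moduli with $\tau(q)>(\log x)^{A+C_f+2}$ contribute $O(|S|x(\log x)^{-A-1})$. We apply Theorems~\ref{t1} and~\ref{t2} to the remaining moduli, for which $\cL$ is bounded by a power of $\log x$.

For Corollary~\ref{c2}, note that any set of at least $x^{1/10}$ primes up to $Q=x^{1/2-\ve}$ satisfies \eqref{size}, satisfies \eqref{div} with $\kappa=1/5$, and has $\cL=2\log x$. By Theorem~\ref{t2}, fewer than $x^{1/10}$ primes can violate (i), if the constant there is large enough. In the same way, Theorem~\ref{t1} with $A+1$ in place of $A$ shows that
\[
[E_\Lambda(x;q,\cdot)]_{H,T}<\frac x{q(\log x)^A},\qquad H=\big\lceil(2\log x)^{B(A+1)}\big\rceil,
\]
with fewer than $x^{1/10}$ exceptions. This gives (ii). It also shows that one of the first $H+1$ primes, say $p_1\ne q$, has $E_\Lambda(x;q,a\bar p_1)<x/(2q)$. Higher prime powers contribute only $O(x^{1/2})$, so the class $a\bar p_1$ contains a prime $p_2\le x$. This gives (iii).

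\section{Proof of Theorem~\ref{t3}}

Put $n=|\cG|$ and $\kappa=1/5-\ve$. We may assume that $n\ge s$, so that $|S|=\binom ns$. Suppose that $d$ divides an element of $S$ and has a common factor with exactly $j$ elements of $\cG$. Then $j\le s$ and $d\le Z^j$, and these $j$ elements occur in every $q\in S$ divisible by $d$. Hence
\begin{equation}\label{proddiv}
|\{q\in S:d\mid q\}|\le|S|(s/n)^j\le s^s|S|\,d^{-\kappa}.
\end{equation}
By Lemmas~\ref{prim} and~\ref{small}, it remains to save a power of $x$ in
\[
\sum_{q\in S}\ \sum_{\substack{r\mid q\\ r>x^{1/10}}}\max_{(a,r)=1}P_\Lambda(x;r,a).
\]
This sum is empty unless $Z^s>x^{1/10}$. With $\delta=1/(1000s)$ and $T=x^{\ve/20}$, we may therefore assume that $n\ge x^{15\delta}$. We also have $Z\le T$.

Fix $R$ with $x^{1/10}\le R\le x^{1/2-\ve}$. Call $r\in(R,2R]$ bad if $\max_aP_\Lambda(x;r,a)>x^{1-\delta}$. By \eqref{triv} and the divisor bound, it suffices to show that the proportion of $q\in S$ with a bad divisor is bounded by a fixed negative power of $x$.

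Call $d$ rich if $dt$ is bad for at least $x^{6\delta}$ natural numbers $t\le T$. Let $\cD$ be the set of rich $d$, and let $\cR$ be the set of the resulting bad products $dt$. Then $|\cR|\ge x^{6\delta-o(1)}|\cD|$. On the other hand, case (II) of Lemma~\ref{large} gives
\[
|\cR|\le x^{5\delta}\big(1+Rx^{-2/5}+|\cD|\big).
\]
It follows that $|\cD|\le1+Rx^{-2/5}$. A rich $d$ exceeds $R/T$. By \eqref{proddiv}, the proportion of $q\in S$ with a rich divisor is therefore
\[
\ll(1+Rx^{-2/5})(R/T)^{-\kappa}\ll x^{-1/100}+x^{-\ve/4},
\]
since $(1-\kappa)(1/2-\ve)\le2/5-3\ve/10$ and $T^\kappa\le x^{\ve/100}$.

Now suppose that $q\in S$ has a bad divisor $r$ but no rich divisor. Choose a factor $q_0\in\cG$ of $q$ with $t=(r,q_0)>1$. Then $t\le T$, and $d=r/t$ divides $q/q_0$. There are $\binom n{s-1}\ll|S|/n$ choices for $q/q_0$, and then $x^{o(1)}$ choices for $d$. As $d$ is not rich, there are fewer than $x^{6\delta}$ choices for $t$. Finally $t$ determines $q_0$, because the elements of $\cG$ are pairwise coprime. The number of such $q$ is thus $O(|S|x^{-9\delta+o(1)})$, and the theorem follows.

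\section{Proof of Theorem~\ref{t4}}

Let $s=\lceil10/\ve\rceil$ and $Z=x^{(1/2-\ve)/s}$, and let $\cG$ consist of the $k$-th powers of primes that lie in $(Z/2,Z]$. Since $k\le5$, we have $|\cG|\gg Z^{1/5}/\log Z$, so Theorem~\ref{t3} applies. It provides a modulus $q=m^k\asymp x^{1/2-\ve}$ with $E_\Lambda(x;q,1)\ll x/(q\log x)$. Hence
\[
\sum_{\substack{x/2<n\le x\\ n\equiv1\bmod q}}\Lambda(n)\gg x^{1/2+\ve}.
\]
Higher prime powers contribute $O(x^{1/2})$. So for every large $x$ there is a prime $p=am^k+1$ in $(x/2,x]$ with $a\ll p^{1/2+\ve}$. As $\ve$ is arbitrary, this proves the theorem.

\section{Limitations of the Method}

The exponent $1/5$ comes from convolutions of five factors of length $x^{1/5}$. There the longer variable of a bilinear form has length at least $x^{3/5}$, while our progressions contain about $|S|x/Q$ integers in all. When $|S|<Qx^{-2/5}$, most values of that variable do not occur, and no estimate for arbitrary coefficients can be expected. The count $x^{1/10}$ in Corollary~\ref{c2} matches the number of exceptional intervals of length $x^{1/2}$ in Heath-Brown's work on large gaps between primes \cite{HB2}.

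With $H=1$ and $\cD=\cR$, Lemma~\ref{bil} recovers the trivial bound up to a factor $x^{o(1)}$, and no more. A saving of any fixed power of $x$ in the term $|\cD|/H$ would give \eqref{goal} for all sets satisfying \eqref{size} and \eqref{div}, and so answer Baker's question for all polynomials of degree at most five. We have not been able to prove such a saving. The method also stops at $Q=x^{1/2}$, because of the term $U/J$ in Lemma~\ref{var}. It therefore does not improve on \cite{Mer} for primes of the form $am^2+1$.

\end{document}
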